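# The homology range of matching complexes of honeycomb graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the $r\times s\times t$ honeycomb graph and let $N=rs+st+tr$. Jelić Milutinović, Jenne, McDonough and Vega proved that the connectivity of the matching complex $M(H)$ is at least about $N/2$. We raise this to about $5N/8$. For $r,s,t\ge4$ we prove an upper bound of about $2N/3$. We also show that the homology vanishes in degrees at least $3N/4$. For the $2\times1\times t$ honeycomb we determine exactly which homology groups are nonzero.

## 1. Introduction

The *matching complex* $M(G)$ of a graph $G$ is the simplicial complex whose faces are the matchings of $G$. Homology is reduced and has integer coefficients. We write $\eta(G)$ for the connectivity of $M(G)$ plus $2$.

The *honeycomb graph* $H(r,s,t)$ is the hexagon-shaped patch of the hexagonal tiling with $r$, $s$ and $t$ hexagons along its lower left, upper left and top sides. Put
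$$N=rs+st+tr .$$
The graph has $2N$ vertices and $h=N-(r+s+t)+1$ hexagons, and its matching complex has dimension $N-1$. Jonsson [8] proposed studying these complexes, and Question 6.1 of [1] asks for their connectivity.

### Previous results

Jelić Milutinović, Jenne, McDonough and Vega [1] proved the following.

* For all $r,s,t$, we have $\eta(H(r,s,t))\ge t\lceil (r+s-1)/2\rceil+\lceil rs/2\rceil$ [1, Proposition 4.7]. This bound is at most $\lceil N/2\rceil$. Barmak's bound for claw-free graphs [4] also gives about $N/2$.
* The complex $M(H(2,1,t))$ is $(2t-1)$-connected and has no homology in degrees $d\ge 7t/3+1$ [1, Theorem 4.9].

They also bounded the dimensions of the cells for a single row of hexagons [1, Theorem 4.1]. Matsushita [11] then found the homotopy type in that case.

To my knowledge the two bounds above have not been improved. The later papers [5, 12] treat other complexes on these graphs. For certain honeycombs on a torus, Adamaszek [2] constructed homology classes whose faces are matchings covering two thirds of the vertices.

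### New results

**Theorem A.** *For all $r,s,t\ge1$, the complex $M(H(r,s,t))$ is homotopy equivalent to a CW complex in which every cell, apart from one vertex, has dimension $k-1$ for some $k$ with*
$$\frac{5N-2(r+s+t)}{8}\ \le\ k\ \le\ \frac{3N}{4}.$$

The lower bound equals
$$\frac N2+\frac{(r-1)(s-1)+(s-1)(t-1)+(t-1)(r-1)-3}{8}.$$
After rounding up, it is therefore never weaker than [1, Proposition 4.7]. For $r=s=1$, Theorem A gives exactly the two bounds of [1, Theorem 4.1] for hexagons.

**Theorem B.** *If $r,s,t\ge4$, then $\widetilde H_{k-1}(M(H(r,s,t)))$ has a direct summand $\mathbb Z$ for some $k$ with $2N/3\le k\le(2N+4)/3$. Hence*
$$\frac{5N-2(r+s+t)}8\ \le\ \eta(H(r,s,t))\ \le\ \frac{2N+4}3 .$$

As $\min(r,s,t)\to\infty$, the connectivity thus lies between $(\frac58-o(1))h$ and $(\frac23+o(1))h$. This determines it up to a factor $16/15$. I do not determine the exact constant.

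For two rows of hexagons we obtain the optimal form of [1, Theorem 4.9].

**Theorem C.** *For every $t\ge1$,*
$$\widetilde H_d(M(H(2,1,t)))\ne0\iff 2t\le d\le 2t+\Big\lfloor\frac{2t+15}{25}\Big\rfloor .$$
*In particular, the connectivity is exactly $2t-1$.*

The vanishing for $d<2t$ is quoted from [1]. The rest of Theorem C is proved here.

## 2. Tools

### A reduction game

We use a version of the matching tree algorithm of Bousquet-Mélou, Linusson and Nevo [6]. There are three kinds of move on a graph $G$.

* **Single move.** Remove an isolated vertex, called a *single*.
* **Leaf move.** Choose a leaf $x$, with neighbour $u$. For each neighbour $v\ne x$ of $u$ there is one outcome, in which $x,u,v$ are removed. We call $xuv$ a *trio* with *centre* $u$. If there is no such $v$, there is no outcome and the play *dies*.
* **Edge move.** Choose an edge $uv$. In one outcome only the edge is deleted. In the other, the vertices $u,v$ are removed, and we call them a *pair*.

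A *strategy* chooses the next move given the history. A play is *complete* if it reaches the graph with no vertices. Its *weight* is the number of trios plus the number of pairs.

**Lemma 1.** *Fix a strategy on $G$. Then $\widetilde H_{k-1}(M(G))=0$ unless some complete play has weight $k$. If all weights are positive, then $M(G)$ is homotopy equivalent to a CW complex with one base vertex and one $(k-1)$-cell for each complete play of weight $k$.*

*Proof.* By induction we construct an acyclic matching on the faces of $M(G)$, including the empty face. It will have one critical face of size $k$ for each complete play of weight $k$.

A single move does not change the complex.

An edge move splits the faces into two classes. Those avoiding $uv$ form $M(G-uv)$, and those containing $uv$ form a copy of $M(G-u-v)$.

For a leaf move, match $\tau$ with $\tau\cup\{xu\}$ whenever $\tau$ does not cover $u$. This is a perfect acyclic matching on the star of $xu$. Every other face contains exactly one edge $uv$ with $v\ne x$. The faces containing $uv$ form a copy of $M(G-x-u-v)$.

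In both cases the first class is a subcomplex, and there are no inclusions between faces in two different remaining classes. So the inductively given matchings combine by the patchwork theorem. The main theorem of discrete Morse theory finishes the proof. Both theorems are in [10, Chapter 11]. ∎

### Two homological lemmas

The first lemma is standard; see [7]. We write $*$ for the join of chains.

**Lemma 2.** *If $x$ is a leaf with neighbour $u$, then the maps $z\mapsto(uv-xu)*z$ give an isomorphism*
$$\bigoplus_{v\sim u,\ v\ne x}\widetilde H_{d-1}(M(G-x-u-v))\ \cong\ \widetilde H_d(M(G)).$$
*In particular, $M(G)$ is acyclic if some component of $G$ is a path with $3j+2$ vertices.*

*Proof.* The star of $xu$ is a cone. The chain complex of $M(G)$ relative to this star is the direct sum of the shifted augmented chain complexes of the $M(G-x-u-v)$. For the last statement, apply the isomorphism $j+1$ times along the path. The final direct sum is empty. ∎

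The second lemma extends the cross-cycle method of Jonsson [9] and Adamaszek [2], in which only three-vertex paths are used.

**Lemma 3.** *Let $G'$ be an induced subgraph of $G$. Let $Q$ be a subgraph of $G-V(G')$ whose components are three-vertex paths and $14$-cycles. Let $\sigma$ consist of one edge of each path and a five-edge maximal matching of each cycle. Suppose that every edge of $G$ having no endpoint covered by $\sigma$ lies in $G'$. Then $\widetilde H_d(M(G'))$ is a direct summand of $\widetilde H_{d+|\sigma|}(M(G))$.*

If $G'$ is empty, then $\widetilde H_{-1}(M(G'))=\mathbb Z$.

*Proof.* We first find a cycle $z$ in $M(Q)$ in which $\sigma$ has coefficient $\pm1$. By taking joins, it suffices to treat one component. For a three-vertex path, take the difference of its two edges.

A $14$-cycle $K$ can be labelled $v_1,\dots,v_{14}$ so that the uncovered vertices are $v_3,v_6,v_9,v_{12}$. Let $z'$ be the join of the cycles of the four paths $v_3v_4v_5,\dots,v_{12}v_{13}v_{14}$. By Lemma 2, $z'=\partial w$ for a chain $w$ in $M(K-v_1v_2)$. Take $z=v_1v_2*z'-w$.

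Now $y\mapsto z*y$ maps chains of $M(G')$ to chains of $M(G)$. In the other direction, send a face $\tau$ to $\tau\setminus\sigma$ if $\sigma\subseteq\tau$, and to $0$ otherwise. By hypothesis this map lands in $M(G')$. Up to sign, both are chain maps and their composite is the identity. ∎

## 3. Proof of Theorem A

Draw $H=H(r,s,t)$ so that every hexagon has two vertical sides. Deleting the vertical edges leaves $R=r+s$ horizontal zigzag paths. Call them *levels* $1,\dots,R$, from top to bottom. The vertices of a level are alternately *peaks* and *valleys*.

For $y<R$, the vertical edges give an order-preserving bijection between the valleys of level $y$ and the peaks of level $y+1$. Level $R$ has $t$ valleys.

The half-turn symmetry of $H$ exchanges peaks and valleys. So there are $N$ peaks and $N$ valleys, and exactly $R$ of the $2R$ ends of levels are peaks.

### The strategy

We treat the levels from top to bottom. When we reach level $y$, the following will hold:

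* all its valleys and all lower levels are untouched;
* the only remaining vertices above it are some valleys of level $y-1$, each of which is a leaf attached to the peak below it.

Label each peak of level $y$ by

* $\mathsf V$ if it has already been removed;
* $\mathsf L$ if it has a leaf above it;
* $\mathsf P$ otherwise.

Reading from left to right gives a word $w_y$.

**Step 1.** Make a leaf move at each leaf above level $y$. Each $\mathsf L$-peak is removed together with its leaf and one adjacent valley of level $y$. We say that it *goes left* or *goes right* accordingly.

What remains of the level is a union of paths. Those containing a peak are called *segments*. They correspond to the maximal runs of $\mathsf P$ in $w_y$.

**Step 2.** Treat the segments one at a time. While the current segment contains a peak, apply the first rule that fits.

* **(a)** If the segment consists of one peak, remove it as a single.
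* **(b)** If one of its ends is a peak, make a leaf move at that end. The trio consists of this peak, the adjacent valley, and either the next peak or the peak below that valley.
* **(c)** Otherwise both ends are valleys. Let $d$ be the left end. If $y<R$, make an edge move on the vertical edge at $d$. If the outcome is deletion of that edge, or if $y=R$, then $d$ is a leaf. In that case make a leaf move at $d$, which removes the first three vertices of the segment.

After Step 2 only valleys remain on level $y$, so the required conditions hold for level $y+1$. After level $R$, remove the remaining valleys as singles.

### Counting segments

Fix a complete play, and consider the segments as they are just after Step 1. Let $X$ be the total number of segments with both ends peaks, including one-vertex segments. Let $Y$ be the total number with both ends valleys.

**Lemma 4.** $X\le Y+R$.

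*Proof.* A *block* of $w_y$ is a maximal run of letters different from $\mathsf P$. An $\mathsf L$ is *lone* if it forms a block by itself. Let $\nu_y$ be the number of maximal runs of $\mathsf V$ in $w_y$. Let $\lambda_y$ be the number of maximal runs of $\mathsf L$, not counting lone ones. Let $X_y,Y_y$ be the contributions of level $y$ to $X,Y$. We prove
$$X_y-Y_y\le\lambda_y-\nu_y+1 \qquad (1\le y\le R), \tag{1}$$
$$\lambda_{y+1}\le\nu_y\qquad(1\le y<R). \tag{2}$$
Since $\lambda_1=0$, summing these gives the lemma.

*Proof of (1).* The difference $X_y-Y_y$ is the number of segments whose right end is a peak, minus the number whose left end is a valley.

The segment just before a block ends in a peak exactly when the block begins with an $\mathsf L$ going left. The segment just after a block begins with a valley exactly when the block ends with $\mathsf V$ or with an $\mathsf L$ going left. Using brackets for indicators, define for each block
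$$\varepsilon=[\text{it begins with an $\mathsf L$ going left}]-[\text{it ends with $\mathsf V$ or with an $\mathsf L$ going left}].$$

Then $X_y-Y_y\le1+\sum\varepsilon$. The extra $1$ accounts for the right end of the word, where either a segment is followed by no block or a block is followed by no segment. The left end of the word needs no correction in this direction.

A lone $\mathsf L$ has $\varepsilon=0$. Any other block has
$$\varepsilon\le[\text{it begins with }\mathsf L]-[\text{it ends with }\mathsf V].$$
The runs in a block alternate, so the right side is its number of $\mathsf L$-runs minus its number of $\mathsf V$-runs. This proves (1).

*Proof of (2).* The letters of $w_{y+1}$ correspond to the valleys of level $y$. A valley gives $\mathsf L$ if it survives Steps 1 and 2. It gives $\mathsf V$ if it is removed together with the peak below it, and $\mathsf P$ otherwise.

Let $d$ be a surviving valley, and let $x$ be an adjacent peak of level $y$ that is not labelled $\mathsf V$. Then $x$ was removed in Step 1 or 2 while $d$ remained. So $x$ was either the centre of a trio in Step 1, or the last vertex of a horizontal trio in rule (b). In both cases that trio contains the valley on the other side of $x$, and this valley gives $\mathsf P$.

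Hence a surviving valley with no adjacent $\mathsf V$-peak on level $y$ gives a lone $\mathsf L$. Every run counted by $\lambda_{y+1}$ therefore includes a valley adjacent to a $\mathsf V$-run of $w_y$.

A valley between two $\mathsf V$-peaks always survives. So the surviving valleys adjacent to one $\mathsf V$-run are consecutive, and they belong to a single $\mathsf L$-run. This proves (2). ∎

### The weight of a play

Let $\alpha$ and $\beta$ be the numbers of trios centred at a peak and at a valley. Let $\pi$ be the number of pairs. Let $\gamma$ and $\gamma'$ be the numbers of single peaks and single valleys. The weight is $k=\alpha+\beta+\pi$, and $\gamma'\le t$.

Counting peaks and valleys gives
$$N=\alpha+2\beta+\pi+\gamma,\qquad N=2\alpha+\beta+\pi+\gamma'. \tag{3}$$

**Upper bound.** After a pair is removed in rule (c), the segment begins with a peak and ends with a valley. So the next move is of type (b), and its trio is centred at a valley. Hence $\pi\le\beta$. Twice the first equation of (3), plus the second, gives
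$$3N=4\alpha+5\beta+3\pi+2\gamma+\gamma'\ \ge\ 4k.$$

**Lower bound.** A segment with a valley at one end keeps a valley at one end for as long as it is nonempty, so it never yields a single peak. Any other segment yields at most one. Thus $\gamma\le X$.

Consider the two sides of each of the $X$ segments whose ends are peaks. At most $R$ of these $2X$ sides are ends of levels. At each other side, the adjacent valley was removed by a trio in Step 1, and different sides give different trios. So Step 1 contributes at least $2X-R$ to $\alpha$.

Each of the $Y$ segments whose ends are valleys is first treated by rule (c). This produces a pair or a further trio centred at a peak. By Lemma 4,
$$\alpha+\pi\ \ge\ 2X-R+Y\ \ge\ 3X-2R\ \ge\ 3\gamma-2R .$$

Three times the first equation of (3), plus twice the second, now gives
$$5N=8k-\alpha-3\pi+3\gamma+2\gamma'\ \le\ 8k+2R+2t .$$
So every complete play has weight in the stated range, whose lower end is positive. Lemma 1 proves Theorem A. ∎

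## 4. Proof of Theorem B

Let $r,s,t\ge4$, and keep the drawing of Section 3. We construct a maximal matching to which Lemma 3 applies.

### The pieces

Colour the faces of the infinite hexagonal tiling properly with three colours. The faces of any one colour partition the vertices.

A face outside $H$ that meets $H$ does so in one of two ways. Along a side, it meets $H$ in a three-vertex path. At each of the six corners, one face meets $H$ in a single edge.

Choose a colour, *red*, different from the colours of the leftmost and rightmost corner faces. The red faces cut $V(H)$ into *pieces*: hexagons, three-vertex paths, and $\rho\le4$ corner edges.

A red corner edge lies on a corner hexagon $f$ in the top or bottom row. The neighbours of $f$ alternate in colour, so its other two red neighbours are

* the next hexagon $f'$ along the horizontal side;
* the next hexagon $f''$ along the slanted side.

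Since all sides have length at least $4$, the hexagons $f',f''$ belonging to different corners are distinct.

### An independent set

Each face has three long diagonals: vertical, rising and falling. An edge of the tiling that lies on no red face joins two red faces and prolongs a diagonal of each. If the edge is vertical, the two faces are two rows apart, one directly above the other. Otherwise they lie in adjacent rows.

By default, give a red face its rising diagonal in even rows and its falling diagonal in odd rows. Give it the vertical diagonal instead if it is *exceptional*, meaning one of the following:

* **(E1)** it meets $H$ in a three-vertex path whose middle vertex lies on the default diagonal;
* **(E2)** it is one of the hexagons $f''$.

Type (E1) occurs only along the slanted sides. Along the top and bottom, the middle vertex lies on the vertical diagonal.

In each hexagon piece and each three-vertex piece, call the vertices on the chosen diagonal *white*. A hexagon gets two opposite white vertices, and a path gets one white end. Corner edges get none.

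We claim that no two white vertices are adjacent. An edge between them would prolong the chosen diagonals of two red faces. It cannot be slanted, because adjacent rows have different defaults. So it would join two exceptional faces, two rows apart and with the same horizontal position.

Since $t\ge4$, both faces would be on the same side of $H$, say the left. Number the rows $1,\dots,r+s-1$ and give each hexagon width $1$. Place the first hexagon of row $i$ at position $|i-s|/2$. Then:

* an (E1) face lies in one of these rows $i\ne s$, at position $|i-s|/2-1$;
* an (E2) face lies in row $i=2$ or $i=r+s-2$, at position $|i-s|/2$.

As $r,s\ge4$, the only possibility is two (E1) faces in rows $s-1$ and $s+1$. These have the same default. But the middle vertex of one lies on its falling diagonal, and that of the other on its rising diagonal. So they are not both exceptional, which proves the claim.

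### The homology class

Match the non-white vertices inside each piece. In a hexagon this uses the two sides parallel to the chosen diagonal. The resulting matching $\sigma$ misses exactly the white vertices, so it is maximal in $H$.

For each red corner edge, the boundary of $f\cup f'\cup f''$ is a $14$-cycle. Its vertices are those of the corner edge, $f'$ and $f''$. Of the edges of these three pieces, it omits only the vertical side $f\cap f'$ and the slanted side $f\cap f''$.

The edges of $\sigma$ in $f'$ are slanted, and those in $f''$ are vertical. So all five edges of $\sigma$ in these pieces lie on the cycle, and they form a maximal matching of it.

Split every other hexagon piece into two three-vertex paths, each containing one edge of $\sigma$. Let $Q$ consist of these paths, the three-vertex pieces and the $\rho$ cycles. Then $Q$ spans $H$, so $2N=3|\sigma|-\rho$. Lemma 3 with $G'$ empty gives a summand $\mathbb Z$ in $\widetilde H_{|\sigma|-1}(M(H))$. ∎

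## 5. Proof of Theorem C

### Notation

Take three infinite paths $(a_i)$, $(b_i)$, $(c_i)$. Add the edges $a_ib_i$ for even $i$ and $b_ic_i$ for odd $i$.

Given $m$, truncate this graph on the right. The row $b$, and the outer row joined to $b_{m+1}$, end at index $m+1$. The other outer row ends at index $m$.

Let $[i,j,l]_m$ be the induced subgraph in which the rows start at $a_i$, $b_j$ and $c_l$. We use this symbol only when each starting index is at most one more than the last index of its row. The graph then has $3m+5-i-j-l$ vertices. Shifting and reflecting gives
$$[i+1,j+1,l+1]_m\cong[l,j,i]_{m-1}.$$

We need seven families, each with two constants $\kappa$ and $\delta$.

| family | $S$ | $A$ | $Z$ | $B$ | $C$ | $W$ | $F$ |
|---|---|---|---|---|---|---|---|
| $[i,j,l]$ | $[0,0,1]$ | $[0,2,1]$ | $[0,0,0]$ | $[0,-1,0]$ | $[-1,0,0]$ | $[0,0,2]$ | $[1,2,1]$ |
| $\kappa$ | 15 | 15 | 21 | 1 | 2 | 5 | 9 |
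| $\delta$ | 1 | 2 | 2 | 0 | 0 | 0 | 1 |

The graph $S_m$ has $m$ hexagons and $3m+4$ vertices, and $S_{2t}\cong H(2,1,t)$. Put $J=\lfloor(m+15)/25\rfloor$. We show that $\widetilde H_d(M(S_m))$ is zero for $d>m+J$ and nonzero for $m\le d\le m+J$.

### Vanishing above degree $m+J$

The *excess* of a complete play on $G$ is the number of pairs minus the number of singles. For a play of weight $k$ it equals $3k-|V(G)|$.

Let $e(G)$ be the minimum, over all strategies, of the largest excess of a complete play, with $\max\emptyset=-\infty$. A forest needs no edge moves, so it has $e\le0$. More generally, $e(G)$ is at most the cycle rank of $G$, since we may make edge moves only on edges lying on cycles.

**Lemma 5.** *For every graph $G_m$ in one of the seven families,*
$$e(G_m)\le3\Big\lfloor\frac{m+\kappa}{25}\Big\rfloor-\delta .$$

*Proof.* In every case $m+\kappa\ge0$, and every excess is congruent to $-\delta$ modulo $3$. So a play of excess at most $0$ always satisfies the bound. When $\delta=0$, excess at most $2$ suffices.

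We use induction on the number of vertices, and list the moves and all their outcomes. Trios are written with the leaf first.

**Family $S$.** For $m\le0$ the graph is a forest. Otherwise make an edge move on $b_0b_1$. The pair leaves $A_m$. After deletion, $b_0a_0a_1$ leaves $S_{m-1}$.

**Family $A$.** The trios $a_0a_1a_2$, $c_1c_2c_3$, $b_2b_3b_4$, $a_3a_4a_5$ are forced. Then either $c_4c_5b_5$ leaves $Z_{m-6}$, or $c_4c_5c_6$ is removed. In the latter case, $b_5b_6a_6$ leaves $Z_{m-7}$, or $b_5b_6b_7$ leaves $A_{m-6}$.

**Family $B$.** Either $b_{-1}b_0a_0$ leaves $C_{m-1}$, or $b_{-1}b_0b_1$, $a_0a_1a_2$, $c_0c_1c_2$ leave $B_{m-3}$.

**Family $C$.** Either $a_{-1}a_0b_0$ leaves $C_{m-1}$, or $a_{-1}a_0a_1$ is removed. In the latter case there are two outcomes:

* $b_0b_1c_1$ and the single $c_0$ leave $Z_{m-2}$;
* $b_0b_1b_2$, $c_0c_1c_2$, $a_2a_3a_4$ leave $W_{m-3}$.

**Family $F$.** The trio $c_1c_2c_3$ is forced. Then either $a_1a_2a_3$, $b_2b_3b_4$ leave $F_{m-3}$, or $a_1a_2b_2$ is removed. In the latter case there are two outcomes:

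* $a_3a_4b_4$ and the single $b_3$ leave $C_{m-5}$;
* $a_3a_4a_5$, $b_3b_4b_5$, $c_4c_5c_6$ leave $S_{m-6}$.

In the families $A,B,C,F$, the right end of the graph may interrupt these sequences. Each leaf used has the smallest remaining index. If that leaf or its right neighbour does not exist, then all remaining vertices have index $m$ or $m+1$. They form a forest, so the play can be finished with excess at most $0$. If only the third vertex of a trio is missing, that outcome does not occur.

**Family $Z$, $m\ge4$.** Either $c_0c_1b_1$, $b_0a_0a_1$ leave $Z_{m-2}$, or $c_0c_1c_2$ is removed. In the latter case make edge moves on $a_2b_2$, $b_3b_4$, $a_3a_4$ in turn, until a pair occurs.

* The pair $a_2b_2$, the trio $a_1a_0b_0$ and the single $b_1$ leave $Z_{m-3}$.
* The pair $b_3b_4$ and the trios $b_2b_1b_0$, $a_0a_1a_2$, $a_3a_4a_5$, $c_3c_4c_5$ leave $B_{m-6}$. For $m=4$ this pair already leaves a forest, so the excess is at most $1$, as required.
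* The pair $a_3a_4$ and the trios $a_2a_1a_0$, $b_0b_1b_2$, $b_3c_3c_4$ leave $B_{m-5}$.
* After three deletions, $a_3a_2a_1$, $a_0b_0b_1$, $b_2b_3c_3$ leave $Z_{m-4}$.

**Family $Z$, $m\le3$.** For $m\le0$ the graph is a forest. For $m=1$ the leaf move at $c_0$ leaves a forest. For $m=2,3$, proceed as above up to the edge move on $a_2b_2$. After its deletion, a leaf move at $c_3$ leaves a forest. Hence $e(Z_m)\le0$ for $m\le 3$.

**Family $W$, $m\ge5$.** Make an edge move on $a_2b_2$. The pair, the trio $a_1a_0b_0$ and the single $b_1$ leave $C_{m-3}$.

After deletion, either $c_2c_3b_3$, $b_2b_1b_0$, $a_0a_1a_2$ leave $C_{m-4}$, or $c_2c_3c_4$ is removed. In the latter case make edge moves on $a_4b_4$ and $b_4b_5$ in turn, until a pair occurs.

* The pair $a_4b_4$ cuts off a path with eight vertices. Leaf moves along it make the play die.
* The pair $b_4b_5$ and the trios $b_3b_2b_1$, $b_0a_0a_1$, $a_2a_3a_4$ leave $F_{m-4}$.
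* After both deletions, $b_4b_3b_2$, $b_1b_0a_0$, $a_1a_2a_3$, $a_4a_5a_6$ leave $W_{m-5}$.

**Family $W$, $m\le4$.** The cycle rank is at most $2$, after a leaf move at $c_2$ when $m=4$. This suffices because $\delta=0$.

Apart from the plays already settled, we have shown
$$
\begin{aligned}
e(S_m)&\le\max\{e(S_{m-1}),\ 1+e(A_m)\},\\
e(A_m)&\le\max\{e(Z_{m-6}),\ e(Z_{m-7}),\ e(A_{m-6})\},\\
e(Z_m)&\le\max\{e(Z_{m-2}),\ e(Z_{m-3}),\ e(Z_{m-4}),\ 1+e(B_{m-5}),\ 1+e(B_{m-6})\},\\
e(B_m)&\le\max\{e(C_{m-1}),\ e(B_{m-3})\},\\
e(C_m)&\le\max\{e(C_{m-1}),\ e(Z_{m-2})-1,\ e(W_{m-3})\},\\
e(W_m)&\le\max\{e(C_{m-3}),\ e(C_{m-4}),\ 1+e(F_{m-4}),\ e(W_{m-5})\},\\
e(F_m)&\le\max\{e(F_{m-3}),\ e(C_{m-5})-1,\ e(S_{m-6})\}.
\end{aligned}
$$
Substituting the inductive bounds proves each case. For example,
$$1+e(B_{m-5})\le1+3\Big\lfloor\frac{m-4}{25}\Big\rfloor=3\Big\lfloor\frac{m+21}{25}\Big\rfloor-2. \qquad∎$$

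For $S_m$, Lemma 5 gives a strategy in which every weight satisfies $3k-(3m+4)\le3J-1$, that is, $k\le m+J+1$. By Lemma 1, the homology vanishes above degree $m+J$.

### Nonvanishing in degrees $m+1,\dots,m+J$

Each line of the following table is an application of Lemma 3. On each path, $\sigma$ misses the first vertex. On each cycle, it misses the four underlined vertices.

| | $G$ | $G'$ | cycle of $Q$ | paths of $Q$ | size of $\sigma$ |
|---|---|---|---|---|---|
| (i) | $S_m$ | $[6,6,6]_m\cong Z_{m-6}$ | $\underline{a_0}a_1a_2\underline{b_2}b_3b_4b_5c_5\underline{c_4}c_3c_2\underline{c_1}b_1b_0$ | $a_3a_4a_5$ | 6 |
| (ii) | $Z_m$ | $[5,6,6]_m\cong C_{m-6}$ | $\underline{a_0}a_1a_2\underline{a_3}a_4b_4b_5c_5\underline{c_4}c_3b_3\underline{b_2}b_1b_0$ | $c_0c_1c_2$ | 6 |
| (iii) | $C_m$ | $[5,3,3]_m\cong W_{m-3}$ | none | $a_{-1}a_0a_1$, $b_0b_1b_2$, $c_0c_1c_2$, $a_2a_3a_4$ | 4 |
| (iv) | $W_m$ | $[10,10,11]_m\cong S_{m-10}$ | $a_0a_1\underline{a_2}a_3a_4\underline{a_5}a_6b_6b_5b_4\underline{b_3}b_2b_1\underline{b_0}$ | $c_2c_3c_4$, $c_5c_6c_7$, $a_7a_8a_9$, $b_7b_8b_9$, $c_8c_9c_{10}$ | 10 |
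| (v) | $C_m$ | $[1,1,0]_m\cong C_{m-1}$ | none | $a_{-1}a_0b_0$ | 1 |

In each line, $Q$ spans $G-V(G')$, and every neighbour in $G$ of a missed vertex of $Q$ is covered by $\sigma$. So the hypothesis of Lemma 3 holds.

Let $1\le j\le J$ and put $m'=m-25(j-1)$, so that $m'\ge10$. Together, lines (i)–(iv) lead from $S_m$ to $S_{m-25}$ and shift the degree by $26$. Apply them $j-1$ times to reach $S_{m'}$. Then apply (i) and (ii) to reach $C_{m'-12}$. Finally apply (v) $m'-10$ times to reach $C_{-2}$, which is the empty graph.

The total shift is
$$26(j-1)+12+(m'-10)=m+j+1.$$
Hence $\mathbb Z$ is a summand of $\widetilde H_{m+j}(M(S_m))$.

### Nonvanishing in degree $m$

We use induction on $m$. The graph $S_0$ is a path with four vertices, so $\widetilde H_0(M(S_0))=\mathbb Z$.

For $m\ge1$, let $D$ be $S_m$ with the edge $b_0b_1$ deleted. Lemma 2 at the leaf $b_0$ gives
$$\widetilde H_m(M(D))\cong\widetilde H_{m-1}(M(S_{m-1}))\ne0.$$
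The link of $b_0b_1$ in $M(S_m)$ is $M(A_m)$, so there is an exact sequence
$$\widetilde H_m(M(A_m))\to\widetilde H_m(M(D))\to\widetilde H_m(M(S_m)).$$
It suffices to show that the first map is zero.

Let $x_i$ be $a_i$, $c_i$ or $b_i$ according as $i\equiv0$, $1$ or $2\pmod3$. Let $T_i$ be the horizontal trio starting at $x_i$. Suppose that $T_0,\dots,T_{i-1}$ exist and have been removed from $A_m$. Then $x_i$ exists, and its only possible remaining neighbour is the next vertex of its row.

Apply Lemma 2 at $x_0,x_1,\dots$ for as long as the outcome is $T_i$. This shows that the homology of $M(A_m)$ is generated by cycles, each carried by the matching complex of a disjoint union of three parts:

* the paths $T_0,\dots,T_{i-1}$, for some $i$;
* one further piece, listed in the left column below;
* the subgraph induced on the remaining vertices of $A_m$.

In each case consider the path $\Pi$ of $D$ in the right column.

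| further piece | path $\Pi$ in $D$ |
|---|---|
| the vertex $x_i$, last in its row | that row of $A_m$, preceded by $b_0$ for row $a$ and by $b_1$ for row $b$ or $c$ |
| the trio $c_ic_{i+1}b_{i+1}$, with $i\equiv4\pmod6$ | $b_1c_1c_2\cdots c_{i+1}b_{i+1}b_i\cdots b_2a_2a_1a_0b_0$ |
| the trio $b_ib_{i+1}a_{i+1}$, with $i\equiv5\pmod6$ | $b_0a_0a_1\cdots a_{i+1}b_{i+1}b_i\cdots b_1$ |

The path $\Pi$ consists of whole trios and two more vertices. Every component of the disjoint union is either contained in $\Pi$ or disjoint from it. So the cycle is carried by
$$M\big(\Pi\sqcup(D-V(\Pi))\big)\subseteq M(D),$$
which is acyclic by Lemma 2. Thus the first map is zero, and $\widetilde H_m(M(S_m))\ne0$.

Taking $m=2t$, and using the $(2t-1)$-connectivity from [1, Theorem 4.9], completes the proof of Theorem C. ∎

## 6. What remains open

The constants $5/8$ and $2/3$ in Theorem B do not meet. I expect $2/3$ to be the truth. It matches the density of the smallest maximal matchings in fullerenes found by Andova, Kardoš and Škrekovski [3], a result which also suggested looking for an inequality like Lemma 4. The full homotopy type of $M(H(2,1,t))$ and the torsion question of [1] are not settled here.
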